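# When Counting Steps Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step-counter (or Markov) strategy picks each move from the current vertex and the time alone. We determine exactly for which objectives such strategies suffice in deterministic games on finitely branching graphs.

For an arbitrary objective, they suffice if and only if each of its compact subsets extends to a closed, step-monotonic subset. For prefix-independent objectives on the second Borel level, over countably many colours, we show that the sufficient condition of Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove is also necessary. For these objectives, a step counter suffices for one player exactly when it suffices for the other. For $\omega$-regular objectives, sufficiency is decidable in polynomial time from a deterministic parity automaton, and any failure already occurs on a finite arena in which the player controls a single vertex.

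## 1 Introduction

In a game on a graph, two players move a token along coloured edges forever. Player 1 wins if the resulting sequence of colours belongs to a given *objective*. In reactive synthesis she stands for a controller and Player 2 for its environment, so it matters how much of the past she has to store.

**Strategy complexity.** On infinite graphs, finite memory is too weak for many quantitative objectives. Bose, Ibsen-Jensen, Purser, Totzke and Vandenhove [BIPTV24] asked which infinite memory structures can take its place, and studied the most basic one, a *step counter*. They proved that over finitely branching arenas it suffices for the objectives "lim sup mean payoff $\ge 0$" and "lim sup total payoff $=+\infty$", and that it fails for total payoff with a finite threshold.

Their upper bounds rest on *step-monotonicity*: among any two prefixes of equal length, one has all the winning continuations of the other. A step counter suffices for open step-monotonic objectives, and for prefix-independent countable intersections of such objectives.

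Step-monotonicity alone is not enough, even for $\omega$-regular objectives. Suppose that Player 1 wins when the set of colours seen infinitely often is one of
$$\{b\},\quad \{a,b\},\quad \{a,c\},\quad \{a,b,c\}. \tag{1}$$
This objective is prefix-independent, hence step-monotonic. At her only vertex, Player 1 either plays $a$ and returns, or plays $c$. In the second case Player 2 repeats $b$ as long as he likes, and may return with another $c$. She wins by alternating. With only a clock she loses: either she eventually always plays $a$, or Player 2 times his returns so that she keeps playing $c$.

**Characterisations.** For memoryless strategies, results on individual objectives have been followed by exact characterisations. Ohlmann [Ohl23] treated all objectives with a neutral letter, using monotone universal graphs. Ohlmann and Skrzypczak [OS24] described the prefix-independent $\mathbf\Sigma^0_2$ ones among them. Casares and Ohlmann [CO24], extending [BCRV24], gave a polynomial-time test for $\omega$-regular objectives. Bounded memory is treated in [CFH14, BFRV23, CO23, CO25].

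For step counters, we know of no exact result beyond the first Borel level. A step-counter strategy is a memoryless strategy on the product of the arena with time. These products form a very restricted class of graphs, however, to which the characterisations above do not apply.

**Our contributions.** We prove a counterpart of each of the three memoryless results (Table 1). All arenas are finitely branching.

- A step counter suffices for an objective $O$ if and only if every compact $K\subseteq O$ satisfies $K\subseteq M\subseteq O$ for some closed step-monotonic set $M$ (Theorem 3). The objective need not be Borel or prefix-independent, and need not have a neutral letter.
- For prefix-independent $\mathbf\Pi^0_2$ objectives over countably many colours, the sufficient condition of [BIPTV24] is necessary. It also holds exactly when a step counter suffices for the complement (Theorem 5). Neither prefix-independence nor the bound on the Borel level can be dropped from this symmetry (Remark 11).
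- Given a deterministic parity automaton, one can decide in polynomial time whether a step counter suffices for its language. If not, it fails on a finite arena where Player 1 controls one vertex with two outgoing edges (Theorem 9). The proof separates the parts of the automaton where Player 2 can wait, and where a clock is therefore useless, from those where Kőnig's lemma limits his stay.

| Objectives | Memoryless, all arenas | Step counter, finitely branching arenas |
|---|---|---|
| Arbitrary | Universal graphs, given a neutral letter [Ohl23] | Covers of compact sets (Theorem 3) |
| Prefix-independent, second level | $\mathbf\Sigma^0_2$, given a neutral letter [OS24] | $\mathbf\Sigma^0_2$ and $\mathbf\Pi^0_2$ (Theorem 5) |
| $\omega$-regular | Polynomial time [CO24] | Polynomial time (Theorem 9) |

*Table 1. Exact characterisations.*

Several ingredients come from earlier work. Lemma 2 and the subset game in Lemma 4 adapt arguments of Ohlmann [Ohl23]. Playing that game on real letters, and treating even and odd steps separately, also appears in Sun's work on unions of positional objectives [Sun26]. Imitating a worst history, and dividing time into "bubbles", are from [BIPTV24]. Our analysis of automata draws on progress consistency [BCRV24, CO24], the alternating cycle decomposition [CCF21], safe languages [AK22] and synchronising words [LM95].

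**Structure.** Section 2 fixes notation and provides two tools. Section 3 treats arbitrary objectives and Section 4 the second Borel level. Section 5 states the criterion for $\omega$-regular objectives, whose two directions are proved in Sections 6 and 7. Two technical proofs are in the appendix.

## 2 Preliminaries

Let $C$ be a non-empty set of colours. For $u\in C^*$ and $X\subseteq C^\omega$, the *residual* $u^{-1}X$ is $\{w\mid uw\in X\}$. We write $\mathrm{Pref}(X)$ for the set of finite prefixes of words in $X$, and $w_{\le n}$ for the prefix of $w$ of length $n$.

**Games and strategies.** We use the model of [BIPTV24]. An *arena* is a directed graph with edges coloured by $C$. Each vertex belongs to Player 1 or Player 2 and has at least one outgoing edge. The arena is *finitely branching* if each vertex has finitely many outgoing edges. An *objective* is a set $O\subseteq C^\omega$. It is *prefix-independent* if $u^{-1}O=O$ for all $u$.

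A *history* is a finite path and a *play* is an infinite one. A *strategy* of Player 1 selects an outgoing edge after each history ending in one of her vertices. It *wins* from $v_0$ if all plays from $v_0$ consistent with it spell words of $O$. It is a *step-counter strategy* if its choice depends only on the last vertex and the length of the history.

We say that *a step counter suffices for $O$* if, in every finitely branching arena, Player 1 has a winning step-counter strategy from every vertex from which she has a winning strategy.

**Topology of objectives.** A set $X\subseteq C^\omega$ is *closed* if it contains every word all of whose prefixes are in $\mathrm{Pref}(X)$. It is *compact* if it is closed and has finitely many prefixes of each length. Complements of closed sets are *open*. The class $\mathbf\Sigma^0_2$ consists of the countable unions of closed sets, and $\mathbf\Pi^0_2$ of their complements.

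A set $X$ is *step-monotonic* [BIPTV24] if $u^{-1}X$ and $u'^{-1}X$ are comparable under inclusion whenever $|u|=|u'|$. Complementation and topological closure preserve this property, since both commute with taking residuals. A *cover of $K$ in $O$* is a closed step-monotonic set $M$ with $K\subseteq M\subseteq O$.

**Orderings.** A *layered graph* has finite layers of vertices $G_0,G_1,\dots$ and finitely many coloured edges from each layer to the next. Dead ends are allowed. It is a *forest* if no vertex has two incoming edges. The *tree* of a non-empty compact set $K$ has vertex set $\mathrm{Pref}(K)$ and edges $u\xrightarrow{c}uc$.

Each layer is partitioned into *cells*. Unless we say otherwise, the whole layer is one cell. An *ordering* equips every cell with a total preorder. A *descent* is an infinite sequence
$$x_0\xrightarrow{c_1}x_1'\ \ge\ x_1\xrightarrow{c_2}x_2'\ \ge\ x_2\xrightarrow{c_3}\cdots$$
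that starts in any layer and alternates edges with weakly downward moves inside a cell. It *spells* $c_1c_2\cdots$.

**Lemma 1.** *Let $K$ be non-empty and compact. If its tree has an ordering in which all descents from the root spell words of $O$, then $K$ has a cover in $O$.*

*Proof.* Let $M$ be the set of words spelled by these descents. Then $K\subseteq M\subseteq O$, and $M$ is closed by Kőnig's lemma. Let $D_u$ be the set of vertices in which a finite descent from the root spelling $u$ can end. This set is downward closed in layer $|u|$, and $u^{-1}M$ consists of the words spelled by descents from $D_u$. The downward closed subsets of a total preorder form a chain, so $M$ is step-monotonic. ∎

**Lemma 2.** *Let $G$ be a layered graph and $\mathcal G$ a countable family of subgraphs, each with an ordering of the cells it inherits from $G$. Suppose that every infinite path of $G$ has a suffix in a member of $\mathcal G$. Then $G$ has an ordering in which every descent has a suffix that is a descent of a member of $\mathcal G$.*

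*Proof.* We give ordinal ranks to the vertices by transfinite induction. Let $R\neq\emptyset$ be the set of vertices not yet ranked. For $x\in R$, let $R_x$ be the subgraph induced by the vertices reachable from $x$ inside $R$.

Some $R_x$ is a single vertex or is contained in a member of $\mathcal G$. Otherwise every vertex of $R$ has a successor in $R$ and can reach, inside $R$, an edge outside any prescribed member. This yields an infinite path that leaves every member infinitely often, against the hypothesis. Give the next ordinal to the vertices of such an $R_x$, and continue.

Ranks do not increase along edges. Order each cell by rank, and break ties with the ordering of the member chosen for that rank. Along a descent the rank never increases, so it is eventually constant. From then on, the descent is a descent of the corresponding member. ∎

## 3 Arbitrary objectives

**Theorem 3.** *A step counter suffices for an objective $O$ if and only if every compact subset of $O$ has a cover in $O$.*

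To obtain covers, we extract an order on each layer from a step-counter strategy. Each comparison takes one move of each player, and each move advances the clock. We therefore order only half of the layers at a time.

**Lemma 4.** *Suppose that a step counter suffices for $O$. Let $G$ be a layered graph without dead ends, with $G_0=\{r\}$, whose infinite paths from $r$ spell words of $O$. Let $N$ be a set of positive integers, no two of them consecutive, and split the layers outside $N$ into singleton cells. Then $G$ has an ordering in which all descents from $r$ spell words of $O$.*

*Proof.* Let $E_n$ be the set of edges leaving $G_n$. We build an arena in which Player 2 owns the vertices of the layers outside $N$, and Player 1 owns the pairs $(n,A)$ with $n\in N$ and $\emptyset\ne A\subseteq E_n$. Edges of $G$ between layers outside $N$ are kept. For $n\in N$, the arena also has

- an edge $x\xrightarrow{c}(n,A)$ whenever $G$ has an edge $x\xrightarrow{c}y$ and $A$ contains an edge leaving $y$;
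- an edge $(n,A)\xrightarrow{c}z$ whenever $A$ contains an edge $y\xrightarrow{c}z$.

This arena is finitely branching. After a move $x\xrightarrow{c}(n,A)$, Player 1 can take a vertex $y$ as in the first item and follow an edge of $A$ leaving $y$. The play then spells a path of $G$, so she wins from $r$.

Fix a winning step-counter strategy. The vertex $(n,A)$ is reached only at step $n$, so the strategy determines one move there. Let $f(A)\in A$ be an edge inducing that move. Enumerate $E_n$ by setting
$$A_1=E_n,\qquad e_i=f(A_i),\qquad A_{i+1}=A_i\setminus\{e_i\}.$$
For $y\in G_n$, let $h(y)$ be the largest index of an edge leaving $y$. Order $G_n$ by $h$.

Suppose that a descent crosses layer $n$ by $x\xrightarrow{c}y\ge y'$, followed by an edge $e_i$ leaving $y'$. Then $i\le h(y')\le h(y)$, so $A_i$ contains the edge $e_{h(y)}$, which leaves $y$. Hence Player 2 may play $x\xrightarrow{c}(n,A_i)$, and the strategy answers with $e_i$. Every descent from $r$ thus spells the same word as some play consistent with the winning strategy. ∎

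*Proof of Theorem 3.* Suppose that a step counter suffices, and let $K\subseteq O$ be compact. We may assume $K\ne\emptyset$. Apply Lemma 4 to the tree $G$ of $K$, with $N$ the positive even numbers. Form $G'$ by adding an edge $x\xrightarrow{c}y'$ whenever $x\xrightarrow{c}y\ge y'$. All infinite paths of $G'$ from the root spell words of $O$, so we can apply Lemma 4 to $G'$, with $N$ the odd numbers.

Now every layer of $G$ carries a total preorder. A descent of $G$ for this combined ordering gives a descent of $G'$ for the second ordering, spelling the same word. Lemma 1 provides a cover.

Conversely, let $\sigma'$ win from $v_0$ in a finitely branching arena. The words spelled by its plays form a compact subset of $O$. Let $M$ be a cover of this set. For a history $h$, write $h^{-1}M$ for the residual of $M$ by the colours of $h$.

For a vertex $v$ of Player 1, consider the finitely many histories of length $n$ from $v_0$ to $v$ that are consistent with $\sigma'$. If there are any, choose one, $h_{v,n}$, with the least residual, and set $\sigma(v,n)=\sigma'(h_{v,n})$. Define $\sigma$ arbitrarily elsewhere.

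For every history $h$ from $v_0$ consistent with $\sigma$, there is a history $h'$ consistent with $\sigma'$ that has the same length and endpoints and satisfies $h'^{-1}M\subseteq h^{-1}M$. This follows by induction. At a vertex of Player 2, extend both histories by the same edge. At a vertex $v$ of Player 1, first replace $h'$ by $h_{v,|h|}$.

Since $h'^{-1}M$ is non-empty, all prefixes of a play consistent with $\sigma$ spell words of $\mathrm{Pref}(M)$. As $M$ is closed, the play spells a word of $M\subseteq O$. ∎

## 4 Prefix-independent objectives on the second level

On the second Borel level, the quantification over compact sets can be removed, and the two players turn out to be in the same position.

**Theorem 5.** *Let $C$ be countable and let $O\subseteq C^\omega$ be a prefix-independent $\mathbf\Pi^0_2$ objective. The following are equivalent.*

1. *A step counter suffices for $O$.*
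2. *A step counter suffices for $C^\omega\setminus O$.*
3. *$O$ is a countable intersection of open step-monotonic sets.*

The implication from 3 to 1 is the main theorem of [BIPTV24, Section 5]. When 3 fails, we build one pair of compact sets that defeats both players. We first show that the absence of a cover has a finite witness. Call $D\subseteq C^\ell$ step-monotonic if $DC^\omega$ is.

**Lemma 6.** *Let $Q,H\subseteq C^\omega$, where $H$ is closed and $Q$ has no cover in $H$. For every large enough $\ell$, there are non-empty finite sets $A\subseteq C^\ell\cap\mathrm{Pref}(Q)$ and $B\subseteq C^\ell\setminus\mathrm{Pref}(H)$ such that every step-monotonic $D\subseteq C^\ell$ that includes one of them meets the other.*

*Proof.* No step-monotonic set lies between $Q$ and $H$, since its closure would be a cover. A failure of step-monotonicity is witnessed by the membership status of four words. Hence the step-monotonic sets form a closed subset of the compact product space $\{0,1\}^{C^\omega}$. By compactness, there are finite sets $A'\subseteq Q$ and $B'\subseteq C^\omega\setminus H$ such that no step-monotonic set includes $A'$ and avoids $B'$. Both are non-empty, because $\emptyset$ and $C^\omega$ are step-monotonic.

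Let $A$ and $B$ consist of the prefixes of length $\ell$ of $A'$ and $B'$. As $H$ is closed, $B$ avoids $\mathrm{Pref}(H)$ for large $\ell$. If $D$ included one of $A,B$ and avoided the other, then $DC^\omega$ or its complement would include $A'$ and avoid $B'$. ∎

*Proof of Theorem 5.* Write $L=C^\omega\setminus O=\bigcup_{i\ge0}F_i$, with each $F_i$ closed.

*Statement 3 implies 2.* Write $L=\bigcup_j M_j$ with each $M_j$ closed and step-monotonic. Let $K\subseteq L$ be non-empty and compact. In the tree of $K$, order the subtree $\mathrm{Pref}(K)\cap\mathrm{Pref}(M_j)$ by inclusion of the residuals of $M_j$.

Consider a descent of this subtree that starts at $u$ and spells $w$. By induction, its vertex $x_n$ satisfies $\emptyset\ne x_n^{-1}M_j\subseteq(uw_{\le n})^{-1}M_j$. Hence $uw\in M_j$, and so $w\in L$. By Lemma 2 and prefix-independence, the tree of $K$ has an ordering whose descents all spell words of $L$. Apply Lemma 1 and Theorem 3.

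*If 3 fails, then 1 and 2 fail.* Call a set *small* if it is included in a countable union of closed step-monotonic subsets of $L$. Since 3 fails, some $F_m$ is not small. Remove from $F_m$ all the small sets of the form $F_m\cap xC^\omega$, and call the remainder $P$.

The set $P$ is closed. The removed part is small, as $C^*$ is countable. Thus $P\ne\emptyset$, and $P\cap xC^\omega$ is not small for any $x\in\mathrm{Pref}(P)$. It follows that
$$x^{-1}P\text{ has no cover in }L,\quad\text{for every }x\in\mathrm{Pref}(P). \tag{2}$$
Indeed, if $M$ were such a cover, then $xM$ would be a cover of $P\cap xC^\omega$ in $L$.

We define finite sets $X_i\subseteq\mathrm{Pref}(P)$ and $Y_i\subseteq C^*$, starting from $X_0=Y_0=\{\varepsilon\}$. The set $H_i=\bigcup_{y\in Y_i}y^{-1}F_i$ is a closed subset of $L$. By (2), Lemma 6 applies to $x^{-1}P$ and $H_i$ for each $x\in X_i$. It gives sets $A_x$ and $B_x$, which we take of a common length $\ell_i\ge1$. Put
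$$X_{i+1}=\bigcup_{x\in X_i}xA_x,\qquad Z_i=\bigcup_{x\in X_i}B_x,\qquad Y_{i+1}=Y_iZ_i .$$

Let $K_L$ be the set of words with a prefix in every $X_i$, and let $K_O=Z_0Z_1Z_2\cdots$. Both are compact. We have $K_L\subseteq P\subseteq L$, and every word of $X_i$ is in $\mathrm{Pref}(K_L)$. No word of $Y_{i+1}$ is in $\mathrm{Pref}(F_i)$, so $K_O\subseteq O$.

By Theorem 3, it remains to show that a closed step-monotonic set $M$ that includes one of $K_O,K_L$ meets the other. We use the following observation. Fix a word $p$ and a property of sets that passes to supersets. Then the words $u\in C^\ell$ for which $(pu)^{-1}M$ has this property form a step-monotonic set, because each inclusion between residuals of $M$ carries over to it.

Suppose that $K_O\subseteq M$. We find words $x_i\in X_i$, each extending the previous one, with $x_iZ_iZ_{i+1}\cdots\subseteq M$. Given $x_i$, the set
$$\{u\in C^{\ell_i}\mid Z_{i+1}Z_{i+2}\cdots\subseteq(x_iu)^{-1}M\}$$
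is step-monotonic and includes $B_{x_i}$. It therefore contains some $a\in A_{x_i}$, and we put $x_{i+1}=x_ia$. The limit of the $x_i$ belongs to $K_L\cap M$.

Suppose that $K_L\subseteq M$. We find words $y_i\in Y_i$, each extending the previous one, with $x^{-1}K_L\subseteq y_i^{-1}M$ for some $x\in X_i$. Given $y_i$ and $x$, the set
$$\{u\in C^{\ell_i}\mid x'^{-1}K_L\subseteq(y_iu)^{-1}M\text{ for some }x'\in X_{i+1}\}$$
is step-monotonic and includes $A_x$. It therefore contains some $b\in B_x$, and we put $y_{i+1}=y_ib$. The limit of the $y_i$ belongs to $K_O\cap M$. ∎

**Corollary 7.** *If memoryless strategies suffice for a prefix-independent $\mathbf\Sigma^0_2$ objective over countably many colours, then a step counter suffices for its complement.*

Up to negating the weights, the two lim sup objectives from the introduction are complements of objectives shown memoryless in [OS24]. The corollary thus accounts for both step-counter upper bounds of [BIPTV24].

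## 5 $\omega$-regular objectives

Let $C$ be finite, and let $O$ be recognised by a complete deterministic parity automaton $\mathcal D$ whose states are all reachable. Priorities are on transitions. A run accepts if the least priority it sees infinitely often is even. A *cycle* is a non-empty closed path, and it is *even* or *odd* according to its least priority. We write $O_q$ for the language accepted from state $q$.

**Frames and tracks.** A *frame* is a pair $(B,\sim)$, where $B$ is a subgraph of $\mathcal D$ and $\sim$ is an equivalence on its states, such that whenever $q\sim q'$:

- $O_q=O_{q'}$;
- each transition $q\xrightarrow{c}r$ of $B$ is matched by a transition $q'\xrightarrow{c}r'$ of $B$ with $r\sim r'$.

A *track* is a path of the quotient graph $B/{\sim}$. It *lifts* to a unique path of $B$ from each state in its first class. An infinite track is *even* if its lifts accept, and *odd* otherwise. This parity does not depend on the lift, and does not change when a prefix is removed.

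**Pieces.** An *even piece* of $B$ is a subgraph that is maximal among the strongly connected subgraphs of $B$ that have a transition and whose least priority is even. *Odd pieces* are defined in the same way. Pieces of the same parity are disjoint, and every infinite path of $B$ ends in a piece of its own parity.

For a state $q$ of a piece $P$, let $L_P(q)$ be the set of finite tracks that lift to a path of $P$ from $q$, including the empty track at the class of $q$. Let $L(P)=\bigcup_qL_P(q)$. The piece $P$ is *dominant* if no piece $P'$ of the same parity satisfies $L(P)\subsetneq L(P')$.

Since $P$ is finite, an infinite track whose prefixes all lie in $L(P)$ lifts to $P$. Therefore
$$\text{every infinite track has a suffix that lifts to a dominant piece of its parity.} \tag{3}$$

Write $q\sqsubseteq_Pq'$ if $L_P(q)\subseteq L_P(q')$, and $q\approx_Pq'$ if the two sets are equal. Both relations imply $q\sim q'$. By determinism, $(P,\approx_P)$ is again a frame.

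**The tree of frames.** The root, at depth 0, is $\mathcal D$ with the equivalence $O_q=O_{q'}$. The *relevant* pieces of a frame are its dominant pieces whose parity is that of its depth.

- A frame at even depth has a child $(P,\approx_P)$ for each relevant piece $P$.
- A frame at odd depth has such a child only for each relevant piece that contains an even cycle.

Below the root, the least priority increases strictly from parent to child. The tree is therefore finite.

**Progress.** Let $(H,\sqsubseteq)$ be either $\mathcal D$, preordered by inclusion of the languages $O_q$, or a piece $P$, preordered by $\sqsubseteq_P$. In both cases $\sqsubseteq$ is a *simulation*: if $q\sqsubseteq q'$, then $O_q\subseteq O_{q'}$, and each transition $q\xrightarrow{c}r$ of $H$ is matched by a transition $q'\xrightarrow{c}r'$ of $H$ with $r\sqsubseteq r'$.

A state $q$ is *progressive in $H$* if $v^\omega\in O_q$ whenever $H$ has a path $q\xrightarrow{v}q'$ with $q'$ strictly above $q$. This is a local form of the progress consistency of [BCRV24].

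**Definition 8.** The automaton $\mathcal D$ is *clockable* if it satisfies the five conditions below. The last three are required for every frame $(B,\sim)$ of the tree and every relevant piece $P$ of that frame.

- **(C1)** $O$ is step-monotonic.
- **(C2)** Every state reachable from an even cycle of $\mathcal D$ is progressive in $\mathcal D$.
- **(C3)** If states $q_1\sim q_2$ are reached in $P$ from a common state by paths of equal length, then they are comparable for $\sqsubseteq_P$.
- **(C4)** If $P$ is even, then all its states are progressive in $P$.
- **(C5)** If $P$ is odd and contains an even cycle, then $L_{P'}(q')\subseteq L_P(q)$ for every odd piece $P'$ of $B$, including $P$ itself, and all states $q$ of $P$ and $q'$ of $P'$ with $q\sim q'$.

The clock enters these conditions in two ways. It distinguishes paths of different lengths, so (C1) and (C3) only compare paths of equal length. It loses its use where Player 2 can wait on an even cycle, which is where (C2) and (C5) apply.

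**Theorem 9.** *The following are equivalent, and can be decided in time polynomial in the size of $\mathcal D$.*

1. *A step counter suffices for $O$ over all finitely branching arenas.*
2. *A step counter suffices for $O$ over the finite arenas in which Player 1 controls a single vertex, with two outgoing edges.*
3. *$\mathcal D$ is clockable.*

**Example 10.** Over $\{a,b,c\}$, consider the objective of seeing both $a$ and $b$ infinitely often. Its automaton has one state waiting for $a$ and one waiting for $b$, with priority 0 on changes of state and 1 on self-loops. The whole automaton is the only even piece, and its two states are equivalent. The odd pieces are the two single states, and neither contains an even cycle. The automaton is clockable, although memoryless strategies do not suffice.

**Remark 11.** The symmetry in Theorem 5 needs both hypotheses on $O$.

- The objective (1) is prefix-independent and $\omega$-regular, and a step counter does not suffice for it. The family (1) is closed under union, so memoryless strategies suffice for the complement [Zie98].
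- Over $\{a,b\}$, memoryless strategies suffice for the $\mathbf\Pi^0_2$ objective "infinitely many $a$, or some factor $aa$" [BCRV24]. Its complement violates (C2), with $v=bab$, at the state reached by $b^na$ for large $n$.

## 6 Lower bounds

We turn each violated condition into a finite arena. The following lemma, proved in Appendix B, provides a track that identifies both a piece and a position in it.

**Lemma 12.** *Let $q$ be a state of a dominant piece $P$ of a frame. There is a track $g$ that lifts to a cycle of $P$ at $q$ and has the following properties.*

- *(a) Every lift of $g$ to a path of $P$ sees the least priority of $P$ and ends in a state $\approx_P$-equivalent to $q$.*
- *(b) An infinite track with arbitrarily late occurrences of $g$ and arbitrarily late factors outside $L(P)$ has the parity opposite to that of $P$.*

**Lemma 13.** *If $\mathcal D$ is not clockable, then there is an arena as in item 2 of Theorem 9 in which Player 1 wins, but not with a step-counter strategy.*

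*Proof.* We describe arenas by words, each spelled along a fresh path whose inner vertices belong to Player 2.

The *matching arena* $(u_1,u_2;z_1,z_2)$, where $|u_1|=|u_2|$, is played in rounds. In each round, Player 2 picks $u_1$ or $u_2$, both leading to the vertex of Player 1, who then picks $z_1$ or $z_2$. The time at which she moves does not depend on his pick in that round. So against a step-counter strategy, he knows her answer in advance.

*Suppose that (C1) fails.* Take words $u_1,u_2$ of equal length with incomparable residuals. By $\omega$-regularity, there are ultimately periodic words $z_i\in u_i^{-1}O\setminus u_{3-i}^{-1}O$. Play a single round, with each $z_i$ spelled along a lasso. Player 1 wins by copying the index, and every step-counter strategy loses.

*Suppose that (C2) fails.* Let $\alpha$ lead from the initial state to a state with an even cycle $d$, and let a non-empty word $\beta$ lead from there to a non-progressive state $q$. Take $q\xrightarrow{v}q'$ with $O_q\subsetneq O_{q'}$ and $v^\omega\notin O_q$, and an ultimately periodic $z\in O_{q'}\setminus O_q$.

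The arena first spells $\alpha$. Player 2 then repeats $d$ as long as he likes, and may leave by $\beta$ to the vertex of Player 1. She either plays $v^{|d|}$ and returns, or plays $z$.

If Player 2 never leaves, she wins. Otherwise she wins by playing $v^{|d|}$ and then $z$, since by simulation $v^{|d|}$ leads from $q$ to a state whose language includes $O_{q'}$.

Now consider a step-counter strategy. If it picks $z$ at some time in $|\alpha\beta|+|d|\mathbb N$, Player 2 wins by arriving at that time. Otherwise he leaves at once, and the play continues from $q$ with $v^\omega$.

In the remaining cases we fix a state $q$ of the offending piece $P$ and take $g$ from Lemma 12. The arena begins with a word leading $\mathcal D$ to $q$. Each play then follows a track from the class of $q$, and is winning exactly when this track is even.

*Suppose that (C3) fails.* Let tracks $u_1,u_2$ of equal length lead in $P$ from $q$ to incomparable states $q_1\sim q_2$. Choose $z_i\in L_P(q_i)\setminus L_P(q_{3-i})$, and extend it so that it leads from $q_i$ to $q$ in $P$. Use the matching arena $(gu_1,gu_2;z_1,z_2)$.

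A play in which the two indices always agree lifts to $P$, and has the parity of $P$ by (a). Also by (a), $gu_iz_{3-i}\notin L(P)$. So by (b), a play in which the indices always differ has the opposite parity. Player 1 can enforce either pattern, and so she wins. Against a step-counter strategy, Player 2 can enforce either pattern.

*Suppose that (C4) fails.* Let $v$ lead in $P$ from $q$ to a strictly larger state $q'$, with $v^\omega$ odd. Choose $z\in L_P(q')\setminus L_P(q)$, and extend it so that it leads from $q'$ to $q$ in $P$ and ends with $g$. Use the matching arena $(g^{|v|},v^{|g|};v,z)$.

Player 1 answers $g^{|v|}$ with $v$, and $v^{|g|}$ with $z$. By simulation, the lift from $q$ stays in $P$: each round starts in a state at least as large as $q$, and each $z$ starts in a state at least as large as $q'$. Every round contains $g$, so she wins by (a).

Against a step-counter strategy, Player 2 plays $g^{|v|}$ before each $z$, and $v^{|g|}$ before each $v$. If $z$ is picked infinitely often, then $gz\notin L(P)$ occurs infinitely often, and the play is odd by (b). Otherwise the play ends in $v^\omega$, which is odd too.

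*Suppose that (C5) fails.* Let $d$ be an even cycle of $P$, and let $z\in L_{P'}(q')\setminus L_P(q)$. Extend $z$ so that it lifts to an odd cycle of $P'$ at $q'$. Choose non-empty tracks $\alpha,\beta$ such that, in $P$, $\alpha$ leads from $q$ to the start of $d$, and $\beta$ leads back to $q$ and ends with $g$. By repeating the cycles $z$ and $\alpha\beta$, we may assume that $|d|$ divides $|z|$ and $|\alpha\beta|$.

At her vertex, Player 1 either plays $z$ and returns, or plays $\alpha$. After $\alpha$, Player 2 repeats $d$ as long as he likes, and may return by $\beta$. If she alternates, the play ends in $d^\omega$ or contains $gz\notin L(P)$ infinitely often. In both cases it is even, so she wins.

All visits to her vertex occur at times in $t_0+|d|\mathbb N$, where $t_0$ is the time of the first visit. Let $T$ be the set of those times at which a given step-counter strategy picks $\alpha$. If $T$ is finite, Player 2 never waits. If $T$ is infinite, he always waits so as to return at a time in $T$. The play then ends in $z^\omega$ or in an infinite sequence of blocks $\alpha d^k\beta$. Both are odd, the latter by (a). ∎

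## 7 Upper bounds

We now construct covers from a clockable automaton. Progressive states take care of descents that drop strictly infinitely often.

**Lemma 14.** *Let $(H,\sqsubseteq)$ be as in Section 5, and let*
$$q_0\xrightarrow{c_1}q_1'\sqsupseteq q_1\xrightarrow{c_2}q_2'\sqsupseteq q_2\xrightarrow{c_3}\cdots$$
*use transitions of $H$. If for infinitely many $n$ the state $q_n$ is progressive and strictly below $q_n'$, then $c_1c_2\cdots\in O_{q_0}$.*

*Proof.* Let $r_0r_1\cdots$ be the run on this word from $r_0=q_0$. By simulation, $q_n\sqsubseteq r_n$ for all $n$. Suppose that the run rejects. Among the given indices we can choose $m<n$ such that $q_m=q_n$, $r_m=r_n$, and the run between $m$ and $n$ is an odd cycle.

Let $v=c_{m+1}\cdots c_n$. Then $v^\omega\notin O_{r_m}$, so $v^\omega\notin O_{q_m}$. But by simulation, $v$ leads in $H$ from $q_m$ to a state at least as large as $q_n'$, hence strictly above $q_m$. This contradicts the progressiveness of $q_m$. ∎

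A *forest over a frame* $(B,\sim)$ is a layered forest whose vertices $x$ carry states $q(x)$ of $B$, such that edges follow transitions of $B$ and all infinite paths are accepting. Two vertices of a layer share a cell if their states are $\sim$-equivalent. Every descent then follows a track. An ordering is *sound* if all these tracks are even.

We may replace the state at a root by an equivalent one and propagate the change along edges. This affects neither cells nor tracks.

**Lemma 15.** *If (C3), (C4) and (C5) hold, then every forest over a frame of the tree has a sound ordering.*

*Proof.* We argue by induction from the leaves of the tree upwards. Let $G$ be a forest over $(B,\sim)$.

**Even depth.** Take a vertex $x$, a relevant piece $P$, and a state $p$ of $P$ with $p\sim q(x)$. Let $G_{x,p}$ be the subtree of descendants $y$ of $x$ whose track from $x$ lifts to $P$ from $p$. Label each such $y$ with the state $p(y)$ in which this lift ends.

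This makes $G_{x,p}$ a forest over the child frame $(P,\approx_P)$. By induction it has a sound ordering $\le'$ of its finer cells. Within a cell of $G$, the states $p(y)$ are pairwise comparable by (C3). Order these vertices by $\sqsubseteq_P$ on their labels, and break ties by $\le'$.

Every descent of $G_{x,p}$ is now even. If it drops strictly in $\sqsubseteq_P$ infinitely often, this follows from (C4) and Lemma 14. Otherwise it has a suffix that is a descent for $\le'$.

By (3), every infinite path of $G$ has a suffix in one of the countably many subtrees $G_{x,p}$. Lemma 2 gives a sound ordering of $G$.

**Odd depth.** Call a relevant piece *slow* if it contains an even cycle. We order the cells that lie over slow pieces by induction, and the remaining cells by bubbles.

*Slow pieces.* Let $P$ be slow, and let $S_P$ be its image in $B/{\sim}$. By (C5) with $P'=P$, the relation $\approx_P$ is the restriction of $\sim$ to $P$. Hence $S_P=P/{\approx_P}$, and $L(P)$ consists of all finite paths of $S_P$. By (C5) and strong connectivity,
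$$L(P')\subseteq L(P)\quad\text{for every odd piece }P'\text{ with a state in a class of }S_P. \tag{4}$$
In particular, the images of two slow pieces are equal or have no class in common.

For each distinct image $S_P$, consider the vertices and edges of $G$ lying over it. After relabelling, they form a forest over the child frame $(P,\approx_P)$, with the same cells as in $G$. We give these cells the sound ordering provided by induction.

*Bubbles.* A *task* is a triple $(P,p,k)$, where $P$ is a relevant piece that is not slow, $p$ is a state of $P$, and $k\in\mathbb N$. We enumerate the tasks and give each its own finite interval of layers. The interval of $(P,p,k)$ starts at a layer $n\ge k$ beyond all earlier intervals.

Call a state *timely at layer $i$* if it is reachable from $p$ in $P$ in exactly $i-k$ steps. For each vertex $x$ in a layer $\ge n$, we define a set $F(x)$ of tracks.

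- For $x$ in layer $n$, let $F(x)$ be the largest of the sets $L_P(p')$ with $p'$ timely and $p'\sim q(x)$. These sets form a chain by (C3). If there is no such $p'$, let $F(x)=\emptyset$.
- For a subsequent edge from $x$ to $y$, lying over the edge $e$ of $B/{\sim}$, let $F(y)=\{t\mid et\in F(x)\}$.
- For a root $y$ in a layer beyond $n$, let $F(y)=\emptyset$.

Each non-empty $F(x)$ equals $L_P(p')$ for some $p'\sim q(x)$ that is timely at the layer of $x$. By (C3), the values of $F$ on any cell form a chain.

An infinite path from layer $n$ on which $F$ stays non-empty would lift to $P$. It would be odd, as $P$ has no even cycle, whereas all infinite paths of $G$ accept. By Kőnig's lemma, $F$ is therefore empty throughout some layer $n'\ge n$.

The task receives the interval $[n,n']$. In these layers, we order the cells not lying over a slow piece by
$$x\ge y\iff F(x)\subseteq F(y).$$
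Any cells left over after all tasks are ordered arbitrarily.

*Soundness.* Suppose that some descent is odd. By (3), from some layer $k$ on, its track lifts to a path $p_kp_{k+1}\cdots$ of a relevant piece $P$.

If $P$ has a state in a class of $S_{P_0}$ for a slow piece $P_0$, then by (4) this suffix lies over $S_{P_0}$. It is a descent for a sound ordering, which is a contradiction.

Otherwise $P$ is not slow, and the suffix visits no cell over a slow piece. Let $[n,n']$ be the interval of the task $(P,p_k,k)$, and let $x_i$ be the vertex from which the descent leaves layer $i$. By definition, $L_P(p_n)\subseteq F(x_n)$. This inclusion is preserved along edges, and downward moves only enlarge $F$. Hence $L_P(p_i)\subseteq F(x_i)$ throughout the interval. This contradicts $F(x_{n'})=\emptyset$. ∎

*Proof of Theorem 9.* Item 1 trivially implies item 2, and item 2 implies item 3 by Lemma 13. The running time is analysed in Appendix A.

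Assume item 3, and let $K\subseteq O$ be non-empty and compact. Label each vertex of its tree with the state of $\mathcal D$ that it reaches. This gives a forest over the root frame, which has a sound ordering $\le'$ by Lemma 15. By (C1), we can order each whole layer by inclusion of the languages $O_{q(x)}$, breaking ties by $\le'$.

The vertices whose states are not reachable from an even cycle form a prefix-closed set. It contains no infinite path, because every accepting run contains an even cycle. By Kőnig's lemma it is finite. So by (C2), all but finitely many vertices carry progressive states.

Consider a descent from the root, spelling a word $w$. If it drops to a strictly smaller language infinitely often, then $w\in O$ by Lemma 14. Otherwise it is a descent for $\le'$ from some vertex $x_n$ on. The rest of $w$ then lies in $O_{q(x_n)}$, which by simulation is included in $(w_{\le n})^{-1}O$. Again $w\in O$. Lemma 1 and Theorem 3 give item 1. ∎

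## 8 Conclusion

Over finitely branching arenas, a step counter suffices exactly when compact subsets of the objective have closed step-monotonic covers. For prefix-independent objectives on the second Borel level, this condition is symmetric in the two players. For $\omega$-regular objectives, it reduces to finite arenas and can be tested in polynomial time.

Our results concern a step counter on its own. We do not characterise a step counter combined with finite memory. The proof of Lemma 4 does not extend directly to that case, because the memory can be updated after Player 2 has revealed his set of edges.

## A Missing proof for Section 5

We show that clockability is decidable in polynomial time.

*Comparing states.* The inclusion $O_q\subseteq O_{q'}$ fails exactly when the synchronous product of $\mathcal D$ with itself has a cycle, reachable from $(q,q')$, that is even in the first coordinate and odd in the second. For each choice of the two least priorities, this is a computation of strongly connected components.

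The inclusion $L_P(q)\subseteq L_{P'}(q')$ holds exactly when $q\sim q'$ and every word readable from $q$ in $P$ is readable from $q'$ in $P'$. By determinism, this is a reachability test in the synchronous product.

*Comparing pieces.* We claim that $L(P)\subseteq L(P')$ if and only if $L_P(q)\subseteq L_{P'}(q')$ for some states $q,q'$. Such a pair gives the inclusion, since every path of $P$ is a factor of a path from $q$.

Suppose that there is no such pair. Take a path of $P$, ending in some state $q$. If its track has a lift to $P'$, ending in some state $q'$, extend the path along a track in $L_P(q)\setminus L_{P'}(q')$. This strictly reduces the number of states of $P'$ from which the track lifts. Repeating this step gives a track in $L(P)\setminus L(P')$.

*Building the tree.* For each priority $j$, delete the smaller priorities from $B$ and take the strongly connected components that contain a transition of priority $j$. The pieces of each parity are the maximal graphs obtained from priorities of that parity. The tests above then identify the dominant pieces and compute $\approx_P$. Frames at the same depth have disjoint sets of states, and the depth is at most the number of priorities. So the tree has polynomial size.

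*Checking the conditions.* For (C1) and (C3), the pairs of states reached by paths of equal length are found by reachability in the product whose two coordinates read independent letters. Condition (C5) is a list of inclusions, and even cycles are found through strongly connected components.

For (C2) and (C4), a state $q$ fails to be progressive in $H$ exactly when there are a state $r$ strictly above $q$ and a word $v$ such that $H$ has a path $q\xrightarrow{v}r$ and an odd cycle $r\xrightarrow{v}r$. Such $r$ and $v$ clearly witness failure.

Conversely, let $v$ witness failure. By simulation, all powers of $v$ can be read from $q$ in $H$, and the positive ones lead strictly above $q$. Choose $j\ge1$ such that $v^j$ and $v^{2j}$ lead from $q$ to the same state $r$. The cycle on $v^j$ at $r$ is odd, because $v^\omega\notin O_q$.

It therefore suffices to look for a path from $(q,r)$ to $(r,r)$ in the synchronous product of $H$ with itself whose least priority in the second coordinate is odd. This takes polynomial time. ∎

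## B Missing proof for Section 6

*Proof of Lemma 12.* The set $L(P)$ is closed under factors. As $P$ is strongly connected, any finitely many tracks of $L(P)$ are factors of one track that lifts to a cycle of $P$ at $q$. We let $g$ be such a track, containing the following factors.

1. *For each piece $P'$ of the same parity as $P$ with $L(P)\not\subseteq L(P')$, a track in $L(P)\setminus L(P')$.*

2. *A track in $L(P)$ all of whose lifts to $P$ see the least priority of $P$.* Start from any track in $L(P)$. If one of its lifts avoids that priority, extend the lift inside $P$ until it sees the priority, and pass to the extended track. The number of states from which there is an avoiding lift strictly decreases, so this process ends.

3. *A track in $L(P)$ all of whose lifts to $P$ end in the same $\approx_P$-class.* Take a track in $L(P)$ that minimises the number of classes in which its lifts end. If two lifts ended in inequivalent states $p,p'$, we could assume $L_P(p)\not\subseteq L_P(p')$. Appending a track from $L_P(p)\setminus L_P(p')$ would then give a track in $L(P)$ with fewer classes.

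By item 2, every lift of $g$ to $P$ sees the least priority. By item 3, all these lifts end in the same $\approx_P$-class. One of them ends in $q$, which proves (a).

For (b), suppose that an infinite track has the parity of $P$ and has arbitrarily late occurrences of $g$. Any of its lifts ends in a piece $P'$ of that parity, so $g\in L(P')$. By item 1, $L(P)\subseteq L(P')$. Since $P$ is dominant, the two sets are equal. Hence all sufficiently late factors of the track belong to $L(P)$. ∎
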